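# Gibbs state preparation with a single jump operator under the eigenstate thermalization hypothesis

Claude

*Autonomous unpublished manuscript*

## Abstract

Brunner et al. showed that a simplified dissipative Gibbs sampler converges in polynomial time if its jump operators obey the eigenstate thermalization hypothesis (ETH). For $n$ qubits at fixed temperature, their analysis needs $m=\Omega(n^2)$ independent jump operators. It gives a mixing time $O(n^2)$ and a steady-state error $O(n^2/\sqrt m)$. We prove that one jump operator is enough. For every $m\ge1$ and dissipation strength $\gamma\lesssim\sqrt{m/n}$, the spectral gap is $\Omega(\gamma/n)$ and the steady-state error is $O(\gamma/\sqrt m+\gamma\sqrt n/m)$. For a Gaussian or strongly log-concave density of states, the mixing time is $O(\gamma^{-1}n\log(n/\epsilon))$. The mixing time is optimal up to the logarithm, and the error bound is optimal for $m\ge n$ and $\gamma\le1$. The single-operator guarantees also hold when the matrix elements outside the random-matrix band are arbitrary.

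## 1 Introduction

Preparing the Gibbs state $\sigma=e^{-\beta H}/\mathrm{Tr}\,e^{-\beta H}$ is a basic step in simulating matter at finite temperature. Dissipative algorithms do so by simulating a Lindbladian whose steady state is equal or close to $\sigma$ [2, 3]. Their cost is set by the mixing time, which is hard to bound for non-commuting Hamiltonians.

For chaotic systems, the ETH [4] models a local operator as a banded random matrix in the energy basis. Brunner et al. [1], building on Chen and Brandão [5], used it to analyze a sampler that omits the costly coherent correction of Ref. [2]. Both works need polynomially many *statistically independent* jump operators to treat the unrounded Hamiltonian. The usual ETH concerns one operator and provides no such independence.

We remove this requirement for the Lindbladian of Ref. [1], and sharpen its mixing time and accuracy. Section 2 fixes notation and discusses earlier work. Section 3 presents the results, and Sec. 4 gives their consequence for the simulation cost. The formal statements and proofs are in the appendices.

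## 2 Preliminaries

Let $H$ act on a space of dimension $N\le2^n$, with eigenbasis $|E_i\rangle$. We write $\nu_{ij}=E_i-E_j$, $E_{ij}=(E_i+E_j)/2$, $\sigma_i=\langle E_i|\sigma|E_i\rangle$ and $X(t)=e^{iHt}Xe^{-iHt}$. The operator $\phi(\mathrm{ad}_H)X$ has entries $\phi(\nu_{ij})X_{ij}$, and $X_\nu$ is the part of $X$ with Bohr frequency $\nu$. If $\phi$ is the Fourier transform of a nonnegative function, then $\phi(\mathrm{ad}_H)$ is a time average, so $\|\phi(\mathrm{ad}_H)X\|\le\phi(0)\|X\|$.

The Kubo–Martin–Schwinger (KMS) inner product is
$$\langle X,X'\rangle=\mathrm{Tr}[X^\dagger\sigma^{1/2}X'\sigma^{1/2}],$$
with norm $\|X\|_\sigma$. Hölder's inequality gives $\|\sigma^{1/2}X\sigma^{1/2}\|_1\le\|X\|_\sigma$. For an operator, $\|\cdot\|$ is the spectral norm. For a superoperator it is the norm induced by $\|\cdot\|_\sigma$. A star denotes the KMS adjoint of a superoperator, and a dagger its Hilbert–Schmidt adjoint.

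For a Lindbladian with unique steady state $\rho_\infty$,
$$t_{\rm mix}(\epsilon)=\inf\{t:\|e^{t\mathcal L}[\rho]-\rho_\infty\|_1\le\epsilon\ \text{ for all states }\rho\}.$$
Its spectral gap is the smallest value of $-\mathrm{Re}\,\lambda$ over its nonzero eigenvalues $\lambda$.

### Contribution and relation to prior works

The table compares the guarantees at fixed $\beta$, for a Gaussian density of states with variance $\Theta(n)$ and a spectrum of width $\Theta(n)$.

| | Jump operators $m$ | Mixing time | Steady-state error |
|---|---|---|---|
| Ref. [5], rounded Hamiltonian | large constant | $\mathrm{poly}(n)$ | targets the rounded Gibbs state |
| Ref. [5], true Hamiltonian | $\Omega(n^2)$ | $\mathrm{poly}(n)$ | $\epsilon$ |
| Ref. [1], $\gamma=1$ | $\Omega(n^2)$ | $O(n^2+n\log\frac1\epsilon)$ | $O(n^2/\sqrt m)$ |
| This work, $\gamma=1$ | $\Omega(n)$ | $O(n\log\frac n\epsilon)$ | $\Theta(1/\sqrt m)$ |
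| This work, $\gamma=\Theta(\epsilon/\sqrt n)$ | $1$ | $O(\gamma^{-1}n\log\frac n\epsilon)$ | $\epsilon$ |
| This work, with the correction of Ref. [2] and $\gamma=1$ | $1$ | $O(n\log\frac n\epsilon)$ | $0$ |

The ETH also underlies the algorithm of Ref. [6]. References [7, 8] study jump operators drawn from unitary designs.

Several of our tools come from earlier work:

- The reduction of the averaged dynamics to a random walk in energy is due to Ref. [5]. The moment method for Gaussian tensor sums follows Pisier [11], as do Refs. [1, 5].
- The expression of a KMS Dirichlet form through commutators is from Refs. [9, 10]. Dirichlet forms of different samplers are compared in Ref. [22].
- Weak coupling is known to suppress the bias caused by a Lamb shift in repeated-interaction samplers [12–15]. Our Schrieffer–Wolff transformation is a continuous-time version of that cancellation.
- Improving on gap-based mixing bounds through the spectral profile is due to Ref. [16]. Related quantum arguments appear in Refs. [17, 18].

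Two ingredients are new. First, the time translates of one ETH operator can replace independent operators. Second, fluctuations around the ETH average can be bounded relative to the averaged Dirichlet form. They then only need to be smaller than a constant, whereas Ref. [1] needs them to be smaller than the gap.

## 3 Lindblad engineering with ETH

### 3.1 Lindblad operators

Given Hermitian jump operators $A^1,\dots,A^m$, we use the Lindblad operators of Ref. [1],
$$L^a=\sum_\nu\eta_\nu A^a_\nu,\qquad \eta_\nu=\Big(\frac{\beta^2}{4\pi}\Big)^{1/4}e^{-(\beta\nu+1)^2/8},$$
and their Lindbladian
$$\mathcal L=-i[H,\cdot]+\gamma\mathcal D,\qquad \mathcal D[\rho]=\frac1m\sum_a\Big(L^a\rho L^{a\dagger}-\tfrac12\{L^{a\dagger}L^a,\rho\}\Big).\tag{1}$$
We also treat the exactly detailed-balanced version [2, 3],
$$\mathcal L_{\rm KMS}=\gamma\big(-i[G,\cdot]+\mathcal D\big),\qquad G=\tfrac i2\tanh\!\big(\tfrac\beta4\mathrm{ad}_H\big)M,\qquad M=\frac1m\sum_aL^{a\dagger}L^a .\tag{2}$$

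### 3.2 Convergence under the ETH

The ETH ansatz is
$$A^a_{ij}=\mathcal A^a(E_i)\delta_{ij}+\frac{f^a(E_{ij},\nu_{ij})}{\sqrt{D(E_{ij})}}R^a_{ij}.\tag{3}$$
Here $D$ is the density of states, the $R^a$ are Gaussian matrices, and $f^a$ is supported on $|\nu|\le\Delta=\Theta(1/\beta)$. Let $W$ be the width of the spectrum and $\Delta_{\rm spec}$ the width of the thermal energy distribution, as defined in Assumption 3. Set
$$\ell=\max\{1,\beta\Delta_{\rm spec}\},\qquad \Lambda=n+\beta W,\qquad d=\Delta\min_ED(E).$$
The typical scalings at fixed $\beta$ are $\ell=\Theta(\sqrt n)$ and $\Lambda=\Theta(n)$. The bounds below fail with probability at most $e^{-\Omega(d)}$.

**Detailed balance —** The Dirichlet form of $\mathcal L_{\rm KMS}$ controls commutators with the filtered jump operators at all times $t$. Averaging over a long time resolves narrow windows of Bohr frequencies, and different windows contain independent matrix elements. As a result, the Dirichlet form is within constant factors of its ETH average even for $m=1$ (Proposition 1).

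**Mixing time —** If $\gamma\beta\ell/\sqrt m$ is below a constant, then $\mathcal L$ has gap $\Omega(\gamma/\ell^2)$. For a strongly log-concave density of states,
$$t_{\rm mix}(\epsilon)=O\Big(\gamma^{-1}\big[\Lambda+\ell^2\log(2\ell/\epsilon)\big]\Big).\tag{4}$$
The same bounds hold for $\mathcal L_{\rm KMS}$ with no restriction on $\gamma$. Conversely, $t_{\rm mix}(1/4)=\Omega(\beta W/\gamma)$.

**Convergence accuracy of the steady state —** Under the same condition on $\gamma$,
$$\|\rho_\infty-\sigma\|_1=O\Big(\frac{\gamma\beta}{\sqrt m}+\frac{\gamma\beta\ell}{m}\Big).\tag{5}$$
For $m\ge\ell^2$ this bound does not grow with $n$, and for $\gamma\beta\le1$ it is attained. Brunner et al. saw no growth with $n$ in their numerics and suggested that $m$ might be chosen independently of $n$. Equation (5) shows that $m=1$ reaches any accuracy $\epsilon$ when $\gamma=\Theta(\epsilon/\beta\ell)$.

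## 4 Cost of the single-ancilla protocol

For bounded jump operators and $\gamma=1$, Theorem 1 of Ref. [1] simulates $e^{t\mathcal L}$ to error $\epsilon$ with one ancilla. It uses Hamiltonian simulation time $O\big((\beta t^2/\epsilon)\sqrt{\log(\beta t/\epsilon)}\big)$, independently of $m$.

Inserting Eqs. (4) and (5) at fixed $\beta$ gives a total time $\tilde O(n^2/\epsilon)$, with $m=O(n+\epsilon^{-2})$ jump operators. The convergence bounds of Ref. [1] give $\tilde O(n^4/\epsilon)$, with $m$ of order $n^4/\epsilon^2$.

## 5 Conclusion

One ETH operator suffices to prepare the Gibbs state. For a strongly log-concave density of states, the number of jumps required is nearly linear in $n$, and this cannot be improved beyond the logarithm.

Like Refs. [1, 5], the result is conditional. We do not verify the ansatz for a local Hamiltonian, and the density-of-states assumptions require the sparse edges of the spectrum to be truncated. We also keep the band width $\Delta=\Theta(1/\beta)$ of Ref. [1]. Transport can force the random-matrix band to shrink with $n$ [21], a regime that Ref. [5] covers with more jump operators and that we do not treat.

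## Appendix A: Relation to the detailed-balanced sampler

The function $q(\nu)=e^{\beta\nu/4}\eta_\nu$ is an even Gaussian. Hence $\tilde A^a=q(\mathrm{ad}_H)A^a$ is Hermitian and $L^a=\sigma^{1/4}\tilde A^a\sigma^{-1/4}$. Define
$$\mathcal K=i[G,\cdot]+\mathcal D^\dagger,\qquad \partial_{a,t}X=[\tilde A^a(t),X],\qquad \mathcal S_t=\frac1m\sum_a\partial_{a,t}^*\partial_{a,t},$$
and $\mathcal E(X)=-\langle X,\mathcal KX\rangle$. In the Heisenberg picture,
$$\mathcal L_{\rm KMS}^\dagger=\gamma\mathcal K,\qquad \mathcal L^\dagger=i[H-\gamma G,\cdot]+\gamma\mathcal K .$$

**Lemma 1** (cf. [9, 10]). *With $\varphi(t)=1/(\beta\cosh(2\pi t/\beta))$, we have $-\mathcal K=\int\varphi(t)\,\mathcal S_t\,dt$.*

*Proof.* The map $X\mapsto Z=\sigma^{1/4}X\sigma^{1/4}$ is an isometry onto Hilbert–Schmidt space. It turns $\partial_{a,t}$ into $Z\mapsto L^a(t)Z-ZL^a(t)^\dagger$. So $\mathcal S_t$ becomes
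$$Z\mapsto\{M(t),Z\}-\frac1m\sum_a\big(L^a(t)ZL^a(t)+L^a(t)^\dagger ZL^a(t)^\dagger\big).\tag{A1}$$
The bracket equals $\sum_{\nu,\mu}2\cosh(\beta(\nu+\mu)/4)\,e^{i(\nu+\mu)t}\tilde A^a_\nu Z\tilde A^a_\mu$. Since $\hat\varphi(\nu)=1/(2\cosh(\beta\nu/4))$, integrating (A1) against $\varphi$ gives
$$\{\hat\varphi(\mathrm{ad}_H)M,Z\}-\frac1m\sum_a\tilde A^aZ\tilde A^a.$$

In $\mathcal K$, the term $L^{a\dagger}XL^a$ becomes $\tilde A^aZ\tilde A^a$. The term $(iG-M/2)X$ becomes
$$-\tfrac12\sum_\nu e^{-\beta\nu/4}\big(1+\tanh(\beta\nu/4)\big)M_\nu Z=-\big(\hat\varphi(\mathrm{ad}_H)M\big)Z.$$
The term $X(-iG-M/2)$ gives the corresponding right multiplication. ∎

In particular, $\mathcal K$ is self-adjoint and $\mathcal L_{\rm KMS}[\sigma]=0$.

Next let $y(\nu)=\tanh(\beta\nu/4)/(2\nu)$. The expansion $\tanh x/x=\sum_{j\ge0}2/(x^2+(j+\frac12)^2\pi^2)$ shows that $y$ is the Fourier transform of a nonnegative function. For any diagonal matrix $M_{\rm d}$ with real entries, the Hermitian operator $Y=y(\mathrm{ad}_H)(M-M_{\rm d})$ therefore satisfies
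$$G=i[H,Y],\qquad \|Y\|\le\tfrac\beta8\|M-M_{\rm d}\|.\tag{A2}$$

## Appendix B: Convergence of the Lindblad dynamics under the ETH

The assumptions are stated in B.1 and involve one constant $R_0$. The constants $c,C>0$ depend only on $R_0$ and may change from line to line. We write $a\asymp b$ for $cb\le a\le Cb$.

**Theorem 1.** *Suppose Assumptions 1–3 hold, with $u_0\le c\Delta$ and $d\ge Cn$. For $0<\epsilon<1$ set*
$$T(\epsilon)=\frac C\gamma\times\begin{cases}\ell^2\,(\Lambda+\log(1/\epsilon)),&\theta=0,\\ \Lambda+\ell^2\log(2\ell/\epsilon),&\theta=1.\end{cases}$$
*For every $m\ge1$, the following hold with probability at least $1-e^{-cd}$.*

*(a) For every $\gamma>0$, the unique steady state of $\mathcal L_{\rm KMS}$ is $\sigma$, and $t_{\rm mix}(\epsilon)\le T(\epsilon)$. The gap lies between $c\gamma/\ell^2$ and $C\gamma/(\beta^2\mathrm{Var}_\sigma H)$.*

*(b) If $\gamma\beta\ell\le c\sqrt m$, then $\mathcal L$ has a unique steady state $\rho_\infty$, gap at least $c\gamma/\ell^2$, and $t_{\rm mix}(\epsilon)\le T(\epsilon)$. Moreover,*
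$$\|\rho_\infty-\sigma\|_1\le C\gamma\beta\Big(\frac1{\sqrt m}+\frac\ell m\Big).$$

*(c) In both cases, $t_{\rm mix}(1/4)\ge c\beta W/\gamma$.*

*In addition, for every $\gamma>0$ and any choice of steady state of $\mathcal L$,*
$$\mathbb E\|\rho_\infty-\sigma\|_1\ge\frac{c\,\gamma\beta}{(1+\gamma\beta)\sqrt m}.\tag{B1}$$

**Theorem 2.** *Under the same hypotheses, the following holds with probability at least $1-e^{-cd}$. Replace the $A^a$ by any Hermitian matrices $\hat A^a$ that have the same entries for $|\nu_{ij}|\le\Delta$ and satisfy $\sqrt\beta\,\|\hat A^a\|\le R_1$. The other entries may depend on the $A^a$.*

*Then $\mathcal L_{\rm KMS}$ has gap at least $c\gamma/\ell^2$ and $t_{\rm mix}(\epsilon)\le T(\epsilon)$. If $\gamma\beta\ell\le c$, the same is true of $\mathcal L$, and $\|\rho_\infty-\sigma\|_1\le C\gamma\beta\ell$. The constants in these conclusions depend on $R_0$ and $R_1$.*

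### B.1 Eigenstate thermalization hypothesis and density of states

Let $J=[E_{\min},E_{\max}]$, of length $W\ge\Delta$.

**Assumption 1 (ETH).** The $A^a$ have the form (3), with the following properties.

- (a) The $R^a$ are independent Hermitian matrices with zero diagonal. Their entries above the diagonal are independent standard complex Gaussians.
- (b) The function $f^a$ is even in $\nu$ and $0\le f^a\le R_0$. It is at least $1/R_0$ for $|\nu|\le\Delta/2$ and vanishes for $|\nu|>\Delta$.
- (c) We have $1/R_0\le\beta\Delta\le R_0$ and $\sqrt\beta\,|\mathcal A^a|\le R_0$.

This includes the flat profile of Ref. [1], whose concentration argument also uses Gaussian entries.

**Assumption 2 (Regular density of states).**

- (a) If $E,E'\in J$ and $|E-E'|\le\Delta$, then $D(E)\le R_0D(E')$.
- (b) There is a resolution $u_0$ such that every interval $I\subset J$ with $u_0\le|I|\le\Delta$ contains between $|I|D(E)/R_0$ and $R_0|I|D(E)$ levels, for each $E\in I$.

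Part (a) is Assumption 2 of Ref. [1]. Part (b) makes explicit the replacement of sums by integrals used there.

Let $D_\beta\propto e^{-\beta E}D(E)$ be normalized on $J$. Let $F(E)$ be the smaller of its masses to the left and to the right of $E$.

**Assumption 3 (Thermal energy distribution).** For some $\theta\in\{0,1\}$ and all $E\in J$,
$$D_\beta(E)\ge\frac{\mathcal I(F(E))}{R_0\Delta_{\rm spec}},\qquad \mathcal I(F)=F\log^{\theta/2}(1/F).$$

The case $\theta=0$ follows from Assumption 3 of Ref. [1]. The case $\theta=1$ is stronger. It holds whenever $(\log D)''\le-\Delta_{\rm spec}^{-2}$ on $J$, by the Gaussian isoperimetric inequality for strongly log-concave measures [20]. This covers the Gaussian example of Refs. [1, 5].

### B.2 Energy shells and locality

Split $J$ into $\lceil4W/\Delta\rceil\ge4$ shells of equal width $w\in[\Delta/5,\Delta/4]$. Let $\Pi_k$ be the spectral projector of shell $k$, let $d_k$ be its rank, and let $\pi_k=\mathrm{Tr}[\sigma\Pi_k]$. For $E_i$ in shell $k$, Assumption 2 gives
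$$d_k\asymp\Delta D(E_i),\qquad \sigma_i\asymp\pi_k/d_k,\qquad \pi_{k+1}\asymp\pi_k\asymp\Delta D_\beta(E_i).\tag{B2}$$

The blocks $\Pi_kX\Pi_l$ are mutually KMS-orthogonal. The orthogonal projection onto the span of the $\Pi_k$ is
$$PX=\sum_k\xi_k\Pi_k,\qquad \xi_k=\mathrm{Tr}[\sigma\Pi_kX]/\pi_k.$$
Our reference form is
$$|X|_*^2=\|X-PX\|_\sigma^2+\mathcal E_{\rm cl}(\xi),\qquad \mathcal E_{\rm cl}(\xi)=\sum_k\pi_k|\xi_{k+1}-\xi_k|^2 .$$
It satisfies $|X|_*\le C\|X\|_\sigma$.

For a superoperator with $\mathcal T[\mathbb 1]=0$, let $\|\mathcal T\|_*=\sup_X\|\mathcal TX\|_\sigma/|X|_*$. Then
$$\|\mathcal T\|\le C\|\mathcal T\|_*,\qquad \|\mathcal T'\mathcal T\|_*\le\|\mathcal T'\|\,\|\mathcal T\|_* .\tag{B3}$$
We say that $\mathcal T$ has *range* $r$ if it shifts each of the two block indices by at most $r$. The maps $\mathcal S_t$ and $\mathcal K$ have range 12.

**Lemma 2.** *If $\mathcal T$ has range $r\ge1$ and $\mathcal T[\mathbb 1]=0$, then $\|\mathcal T\|_*\le C^r\|\mathcal T\|$. If in addition $\mathcal T$ is self-adjoint and the numbers $\mathcal T_{jk}=\langle\Pi_j,\mathcal T\Pi_k\rangle$ are real, then*
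$$|\langle X,\mathcal TX\rangle|\le C^r\|\mathcal T\|\,|X|_*^2 .$$

*Proof.* First, $\|\mathcal T(X-PX)\|_\sigma\le\|\mathcal T\|\,|X|_*$. Subtracting $\xi_k\mathbb 1$ and using the range, we get
$$\Pi_k\mathcal T[PX]=\Pi_k\mathcal T\Big[\sum_{|j-k|\le r}(\xi_j-\xi_k)\Pi_j\Big].$$
Summing the squared norms over $k$ and using (B2),
$$\|\mathcal TPX\|_\sigma^2\le\|\mathcal T\|^2\sum_{|j-k|\le r}\pi_j|\xi_j-\xi_k|^2\le C^r\|\mathcal T\|^2\mathcal E_{\rm cl}(\xi).$$
This proves the first claim.

For the second, write
$$\langle X,\mathcal TX\rangle=\langle X-PX,\mathcal TX\rangle+\langle\mathcal TPX,X-PX\rangle+\langle PX,\mathcal TPX\rangle.$$
The first claim bounds the first two terms. The matrix $\mathcal T_{jk}$ is real symmetric with zero row sums, so the last term equals $-\frac12\sum_{j,k}\mathcal T_{jk}|\xi_j-\xi_k|^2$. Finally, $|\mathcal T_{jk}|\le\|\mathcal T\|\sqrt{\pi_j\pi_k}$, and $\mathcal T_{jk}=0$ for $|j-k|>r$. ∎

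The reality condition holds for $\mathcal S_t$, because $[\tilde A^a(t),\Pi_k]$ is anti-Hermitian. It therefore also holds for averages and differences of these maps.

For an operator $B$, define
$$B^{[r]}=\sum_k\Pi_{k+r}B\Pi_k,\qquad \|B\|_\kappa=\sum_re^{\kappa|r|}\|B^{[r]}\|.$$
This norm is submultiplicative. We have $\|\sigma^{\pm1/4}B^{[r]}\sigma^{\mp1/4}\|\le C^{|r|+1}\|B^{[r]}\|$, which bounds left and right multiplication by $B^{[r]}$ in the KMS norm. We also have $\|[H,B^{[r]}]\|\le(|r|+2)w\|B^{[r]}\|$. Applying Lemma 2 to each $\mathrm{ad}_{B^{[r]}}$, we can fix a constant $\kappa$ such that
$$\|\mathrm{ad}_B\|_*\le C\|B\|_\kappa,\qquad \|[H,B]\|_\kappa\le C\Delta\|B\|_{\kappa+1}.\tag{B4}$$
If $B$ has bandwidth $2\Delta$, then $\|B\|_{\kappa+1}\le C\|B\|$.

### B.3 The averaged dynamics

The law of $A^a(t)$ does not depend on $t$, so neither does $\bar{\mathcal S}=\mathbb E\mathcal S_t$. Independence of the entries makes $\mathbb EM$ diagonal, and $\|\mathbb EM\|\le C$.

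**Lemma 3.** *The map $\bar{\mathcal S}$ sends diagonal matrices to diagonal matrices. It satisfies $\|\bar{\mathcal S}\|\le C$ and $\langle X,\bar{\mathcal S}X\rangle\ge c|X|_*^2$.*

*Proof.* It suffices to treat one $a$. The diagonal part of $\tilde A^a$ contributes a bounded nonnegative form that involves only the off-diagonal entries of $X$. Its cross terms with the random part have mean zero.

Let $v_{ij}=\mathbb E|\tilde A^a_{ij}|^2$ for $i\ne j$, and let $r_j=\sum_{i\ne j}v_{ij}\sqrt{\sigma_i/\sigma_j}$. The random part contributes
$$\sum_{i\ne j}v_{ij}\big\|[\,|E_i\rangle\langle E_j|,X]\big\|_\sigma^2=\sum_{i\ne j}\sqrt{\sigma_i\sigma_j}\,\Big((r_i+r_j)|X_{ij}|^2+v_{ij}|X_{ii}-X_{jj}|^2\Big).$$
The diagonal and off-diagonal entries decouple. Assumptions 1 and 2 give $r_j\asymp1$. This proves the first two claims, and the lower bound on the off-diagonal entries.

For $i$ in shell $k$ and $j\ne i$ in shell $k$ or $k+1$, (B2) gives $v_{ij}\sqrt{\sigma_i\sigma_j}\ge c\,\sigma_i\sigma_j/\pi_k$. Pairs within shell $k$ thus contribute at least $c\sum_{i\in k}\sigma_i|X_{ii}-\xi_k|^2$. By Jensen's inequality, pairs between shells $k$ and $k+1$ contribute at least $c\,\pi_{k+1}|\xi_{k+1}-\xi_k|^2$. Summing over $k$ completes the proof. ∎

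**Lemma 4.** *If $\mathrm{Tr}[\sigma x]=0$, then $\|x\|_\sigma\le C\ell|x|_*$. If in addition $x$ is Hermitian and $\|\sigma^{1/2}x\sigma^{1/2}\|_1\le2$, then $v=\|x\|_\sigma^2$ satisfies*
$$|x|_*^2\ge c\,v\min\{1,\ \ell^{-2}\log^\theta(e+v)\}.$$

*Proof.* Let $F_k=\min\{\sum_{j\le k}\pi_j,\sum_{j>k}\pi_j\}$. The function $\mathcal I$ is increasing on $(0,1/2]$, and $\mathcal I(F/C)\ge\mathcal I(F)/C$ for $C\ge1$. So Assumption 3 and (B2) give $\pi_k\ge c\,\mathcal I(F_k)/\ell$.

Consider a run of consecutive shells with mass $s\le s_0\le1/2$. One side of its complement has mass at least $1/4$. The boundary edge $(k,k+1)$ on that side has $F_k\ge s/2$, and hence
$$\pi_k\ge hs,\qquad h=c\,\ell^{-1}\log^{\theta/2}(1/s_0).$$
Summing over runs, any set of mass $s\le s_0$ has boundary weight at least $hs$.

Let $g\ge0$ have support of mass at most $s_0$. Applying this bound to the level sets of $g^2$, and then Cauchy–Schwarz, gives
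$$h\sum_k\pi_kg_k^2\le\sum_k\pi_k|g_{k+1}^2-g_k^2|\le C\,\mathcal E_{\rm cl}(g)^{1/2}\Big(\sum_k\pi_kg_k^2\Big)^{1/2}.$$
Therefore
$$\mathcal E_{\rm cl}(g)\ge c\,\ell^{-2}\log^\theta(1/s_0)\sum_k\pi_kg_k^2.\tag{B5}$$
For real $\xi$, apply (B5) with $s_0=1/2$ to the positive and negative parts of $\xi$ minus its median. This gives $\mathrm{Var}_\pi\,\xi\le C\ell^2\mathcal E_{\rm cl}(\xi)$. Treating real and imaginary parts separately proves the first claim.

For the second claim, the trace-norm bound gives $\sum_k\pi_k|\xi_k|\le2$. If $\|x-Px\|_\sigma^2\ge v/2$, there is nothing to prove. If $v\le64$, the first claim suffices.

Otherwise $v'=\sum_k\pi_k\xi_k^2\ge v/2>32$. The function $g=(|\xi|-v'/8)_+$ has support of mass at most $16/v'$. It satisfies $\mathcal E_{\rm cl}(g)\le\mathcal E_{\rm cl}(\xi)$ and
$$\sum_k\pi_kg_k^2\ge v'-\tfrac{v'}4\sum_k\pi_k|\xi_k|\ge v'/2.$$
Now (B5) gives the claim. ∎

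### B.4 Concentration

The Fejér kernel $h_u(t)=(1-\cos ut)/(\pi ut^2)$ is a probability density with
$$\hat h_u(\nu)=(1-|\nu|/u)_+,\qquad h_u\le\frac u{2\pi},\qquad \int_{|t|>\tau}h_u\,dt\le\frac4{\pi u\tau}.\tag{B6}$$
Let $\mathcal S^u=\int h_u(t)\,\mathcal S_t\,dt$.

**Lemma 5.** *Let $u_0\le u\le\Delta$, and suppose $p=\lfloor du/\Delta\rfloor\ge n$. With probability at least $1-Ce^{-p}$,*
$$\|M-\mathbb EM\|\le\frac C{\sqrt m},\qquad \|\mathcal S_0-\bar{\mathcal S}\|\le\frac C{\sqrt m},\qquad \|\mathcal S^u-\bar{\mathcal S}\|\le C\sqrt{\frac u{\Delta m}}.$$
*The constant $C$ does not depend on $u$.*

*Proof.* We bound the terms of (A1) separately. Write $L^a=O^a+B^a$ for the diagonal and off-diagonal parts. Then $\|O^a\|\le C$ and $\mathbb E|B^a_{ij}|^2\le C/(\Delta D(E_i))$.

*The anticommutator.* Let $I$ be an interval that meets $J$, with $u\le|I|\le4\Delta$. Let $D_I$ be the value of $D$ at a point of $I\cap J$. The spectral projector $\Pi_I$ has rank at most $C|I|D_I$.

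Fix a unit vector $\psi$ in its range. The quantity $\langle\psi|M|\psi\rangle^{1/2}=(\frac1m\sum_a\|L^a\psi\|^2)^{1/2}$ has bounded second moment. It is $\lambda$-Lipschitz in the Gaussian variables, with $\lambda^2\le C/(m\Delta D_I)$. By Gaussian concentration and the Gaussian Poincaré inequality, for $z\ge1$,
$$|\langle\psi|M-\mathbb EM|\psi\rangle|\le C(\lambda\sqrt z+\lambda^2z)$$
with probability at least $1-2e^{-z}$.

The unit sphere has a $1/4$-net of size $9^{2\,\mathrm{rank}\,\Pi_I}$, and $p\le|I|D_I$. Taking $z=C|I|D_I$ therefore gives
$$\|\Pi_I(M-\mathbb EM)\Pi_I\|\le C\sqrt{|I|/(\Delta m)}\tag{B7}$$
with probability at least $1-2e^{-3p}$. Apply this to the intervals of length $2u$ on a grid of spacing $u$, and to those of length $4\Delta$ on a grid of spacing $2\Delta$. At most $CN\le Ce^p$ of them meet $J$.

The matrix $M-\mathbb EM$ is block tridiagonal for blocks of width $2\Delta$, so (B7) gives the first claim. For $I_\omega=[\omega,\omega+u)$ we also have
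$$\int h_u(t)\,(M-\mathbb EM)(t)\,dt=\frac1u\int_0^ud\omega\sum_{r\in\mathbb Z}\Pi_{I_{\omega+ru}}(M-\mathbb EM)\Pi_{I_{\omega+ru}} .$$
The integrand is block diagonal. By (B7), this time average has norm at most $C\sqrt{u/(\Delta m)}$.

*Two moment bounds.* Let $X$ be an $N\times N$ matrix with independent centered Gaussian entries. Suppose the variances in each row and column sum to at most $s^2$, and each variance is at most $s_*^2$. Bandeira and van Handel [19, Theorem 3.1] prove $\mathbb E\|X\|\le C(s+s_*\sqrt{\log N})$. With Gaussian concentration and $p\ge n$, this gives
$$(\mathbb E\|X\|^{2p})^{1/2p}\le C(s+s_*\sqrt p).\tag{B8}$$
We apply (B8) to the upper and lower triangles of a matrix separately.

Next, let $(P_x)$ and $(Q_x)$ be independent families of random matrices, indexed by a finite measure $\mu$. Suppose that $\mathbb E\,\mathrm{Tr}[P_{x_1}P_{x_2}^\dagger\cdots P_{x_{2p-1}}P_{x_{2p}}^\dagger]\ge0$ for all indices. Then
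$$\mathbb E\,\mathrm{Tr}\Big|\int P_x\otimes Q_x\,d\mu\Big|^{2p}\le\mathbb E\,\mathrm{Tr}\Big|\int P_x\,d\mu\Big|^{2p}\cdot\sup_x\mathbb E\,\mathrm{Tr}|Q_x|^{2p}.\tag{B9}$$
To see this, expand the left side as an integral of a moment of the $P$'s times a moment of the $Q$'s. Hölder's inequality bounds the second factor in absolute value by the supremum. The first factor is nonnegative and integrates to the stated moment.

The sign condition holds whenever the entries of $P_x$ are nonnegative multiples of the entries $R^a_{ij}$, because all their mixed moments are nonnegative.

*The terms $LZL$.* The terms $L^\dagger ZL^\dagger$ in (A1) are the adjoints of these and need no separate treatment. Consider
$$\Phi(B,B')[Z]=\frac1m\sum_a\int h_u(t)\,B^a(t)ZB'^a(t)\,dt,$$
where $B'$ is an independent copy of $B$. Put $B_\pm=(B\pm B')/\sqrt2$. Then
$$\Phi(B,B)-\Phi(B',B')=\Phi(B_+,B_-)+\Phi(B_-,B_+),$$
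and $(B_+,B_-)$ has the same law as $(B,B')$. By Jensen's inequality, the $L^{2p}$ norm of $\|\Phi(B,B)-\mathbb E\Phi(B,B)\|$ is at most twice that of $\|\Phi(B,B')\|$.

Write $B_I=\sum_{\nu\in I}B_\nu$. Since $\hat h_u(\nu+\nu')=u^{-1}\int1_{I_\omega}(\nu)1_{I_\omega}(-\nu')\,d\omega$, the matrix of $\Phi(B,B')$ is
$$\frac1m\sum_a\int\frac{d\omega}u\;B^a_{I_\omega}\otimes\big(B'^a_{-I_\omega}\big)^{\mathsf T}.$$
This has the form (B9) with $x=(a,\omega)$. Here $\int P_x\,d\mu=\frac1m\sum_aB^a$, and (B8) bounds its norm by $C/\sqrt m$.

Each $Q_x$ contains only the frequencies in one window of length $u$. By Assumption 2(b) it has $s^2\le Cu/\Delta$, and also $s_*^2p\le Cp/d\le Cu/\Delta$. Passing between traces and norms costs a factor $N^{1/p}\le2$. Hence
$$(\mathbb E\|\Phi(B,B')\|^{2p})^{1/2p}\le C\sqrt{u/(\Delta m)}.$$

The terms $O^aZO^a$ are deterministic. The mixed terms have matrix $\frac1m\sum_a\hat h_u(\mathrm{ad}_H)B^a\otimes O^a$, or its mirror image. Apply (B9) with $Q_a=O^a$. The matrix $\frac1m\sum_a\hat h_u(\mathrm{ad}_H)B^a$ has $s^2+s_*^2p\le Cu/(\Delta m)$, so the same bound follows.

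Markov's inequality now proves the third claim. For the second claim, omit the time average and use $x=a$, $P_a=B^a$ and $Q_a=(B'^a)^{\mathsf T}$ or $O^a$. The same steps give $C/\sqrt m$. ∎

### B.5 Comparison with the averaged dynamics

**Proposition 1.** *Under the hypotheses of Theorem 1, with probability at least $1-e^{-cd}$,*
$$c|X|_*^2\le\mathcal E(X)\le C|X|_*^2\quad\text{for all }X.$$
*On the same event, $\|M-\mathbb EM\|\le C/\sqrt m$, $\|\mathcal K\|_*\le C$ and $\|\mathcal K+\bar{\mathcal S}/2\|_*\le C/\sqrt m$.*

*Proof.* Apply Lemma 2 to $\mathcal S^u-\bar{\mathcal S}$. Together with Lemmas 3 and 5, it gives
$$\langle X,\mathcal S^uX\rangle\ge\big(2c_1-C\sqrt{u/\Delta}\,\big)|X|_*^2\ge c_1|X|_*^2,\tag{B10}$$
once we fix $u=c_2\Delta$ with $c_2$ a small constant. The hypotheses on $u_0$ and $d$ make this choice admissible.

Each $\mathcal S_t$ is conjugate to $\mathcal S_0$ by a KMS isometry that commutes with $\bar{\mathcal S}$. So $\|\mathcal S_t-\bar{\mathcal S}\|\le C/\sqrt m$ for all $t$. By Lemma 2, $\langle X,\mathcal S_tX\rangle\le C|X|_*^2$ uniformly in $t$. Since $\int\varphi=1/2$, Lemmas 1 and 2 give all the upper bounds.

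For the lower bound, split the integral defining $\mathcal S^u$ at $|t|=\tau$. By (B6) and Lemma 1,
$$c_1|X|_*^2\le\frac{u\beta}{2\pi}\cosh\Big(\frac{2\pi\tau}\beta\Big)\,\mathcal E(X)+\frac C{u\tau}|X|_*^2.\tag{B11}$$
Choose $\tau=C'/u$ so that the last term is at most half of the left side. Since $u\asymp1/\beta$, the coefficient of $\mathcal E(X)$ is then a constant. ∎

### B.6 Bounding the convergence to the Gibbs state

We work on the event of Proposition 1 and take $M_{\rm d}=\mathbb EM$ in (A2). Then
$$\|Y\|_{\kappa+1}\le C\beta\zeta,\qquad \zeta=m^{-1/2}.\tag{B12}$$
Set $\delta=\gamma\beta\zeta$. The hypothesis of Theorem 1(b) says that $\delta\ell$ is below a small constant.

**Removing the coherent mismatch.** Let $U=e^{i\gamma Y}$ and $\mathcal Y=i\,\mathrm{ad}_Y$. The rotated state $U^\dagger\rho U$ has Heisenberg generator $\mathcal B=e^{-\gamma\mathcal Y}\mathcal L^\dagger e^{\gamma\mathcal Y}$.

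**Lemma 6.** *We have $\mathcal B=i\,\mathrm{ad}_H+\gamma\mathcal K+\mathcal V$, where*
$$\|\mathcal V\|_*\le C\gamma\delta,\qquad \|\mathcal V-\gamma^2[\mathcal K,\mathcal Y]\|_*\le C\gamma\delta(\zeta+\delta).$$

*Proof.* Let $Q=i[Y,G]$. Since $\mathcal YH=-G$,
$$\frac d{ds}\,e^{-s\gamma\mathcal Y}[H-s\gamma G]=s\gamma^2e^{-s\gamma\mathcal Y}[Q].$$
Integrating this identity, and the derivative of $e^{-s\gamma\mathcal Y}\mathcal Ke^{s\gamma\mathcal Y}$, we obtain
$$\mathcal V=\gamma^2\int_0^1e^{-s\gamma\mathcal Y}\big([\mathcal K,\mathcal Y]+is\,\mathrm{ad}_Q\big)e^{s\gamma\mathcal Y}\,ds .$$

By (B4) and (B12), $\|\gamma\mathcal Y\|_*\le C\delta$ and $\|G\|_\kappa\le C\zeta$. Hence
$$\gamma^2\|[\mathcal K,\mathcal Y]\|_*\le C\gamma\delta,\qquad \gamma^2\|\mathrm{ad}_Q\|_*\le C\gamma\delta\zeta.$$
By (B3), $\|e^{\pm s\gamma\mathcal Y}-1\|_*\le C\delta$. The conjugation therefore changes a map $\mathcal T$ by at most $C\delta\|\mathcal T\|_*$ in this norm. Both bounds follow. ∎

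**Gap and mixing time.** Write the difference of two rotated solutions as $\sigma^{1/2}x_t\sigma^{1/2}$. Then $\dot x_t=\mathcal B^*x_t$ and $\mathrm{Tr}[\sigma x_t]=0$.

The map $\mathrm{ad}_H$ is KMS self-adjoint. For any $x$ with $\mathrm{Tr}[\sigma x]=0$, Proposition 1 and Lemmas 4 and 6 therefore give
$$\mathrm{Re}\langle x,\mathcal Bx\rangle\le-\gamma\mathcal E(x)+C\gamma\delta\|x\|_\sigma|x|_*\le-\gamma(c-C\delta\ell)|x|_*^2\le-\tfrac c2\gamma|x|_*^2 .\tag{B13}$$
By Lemma 4, the dynamics contracts traceless operators at rate $c\gamma/\ell^2$. This proves uniqueness of the steady state and the gap bound.

Now let one of the two solutions be the steady state, and put $v=\|x_t\|_\sigma^2$. Initially $v\le4/\min_i\sigma_i\le e^{C\Lambda}$. At all times $\|\sigma^{1/2}x_t\sigma^{1/2}\|_1\le2$, so Lemma 4 yields
$$\frac d{dt}\log v\le-c\gamma\min\{1,\ \ell^{-2}\log^\theta(e+v)\}.$$
For $\theta=0$, we get $v\le\epsilon^2$ at time $T(\epsilon)$.

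For $\theta=1$ there are three stages:

1. The quantity $\log v$ falls to $\ell^2$ within time $C\Lambda/\gamma$.
2. It then decays exponentially, and reaches 1 within a further time $C\ell^2\log(2\ell)/\gamma$.
3. Finally, $v$ reaches $\epsilon^2$ within a further time $C\ell^2\log(2/\epsilon)/\gamma$.

The trace distance is at most $\sqrt v$, so $t_{\rm mix}(\epsilon)\le T(\epsilon)$.

For $\mathcal L_{\rm KMS}$, the same argument applies with $U=\mathbb 1$ and $\mathcal B=\gamma\mathcal K$, with no condition on $\gamma$. The test operator $H$ has $\mathcal E(H)\le C|H|_*^2\le C\Delta^2$, which gives the upper bound on the gap. This proves part (a).

**Accuracy.** Write $U^\dagger\rho_\infty U=\sigma^{1/2}(\mathbb 1+x)\sigma^{1/2}$, so that $\mathrm{Tr}[\sigma x]=0$. Then
$$\|\rho_\infty-\sigma\|_1\le\|x\|_\sigma+2\gamma\|Y\|\le\|x\|_\sigma+C\delta.\tag{B14}$$
Stationarity means that $\langle\mathbb 1+x,\mathcal BX\rangle=0$ for all $X$.

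First take $X=x$. This gives
$$\gamma\mathcal E(x)=\mathrm{Re}\langle\mathbb 1+x,\mathcal Vx\rangle\le C\gamma\delta(1+\|x\|_\sigma)|x|_*.$$
Since $\|x\|_\sigma\le C\ell|x|_*$ and $\delta\ell$ is small, it follows that
$$|x|_*\le C\delta,\qquad \|x\|_\sigma\le C\delta\ell\le1.\tag{B15}$$

To refine this, split $x=x_{\rm d}+x_{\rm o}$ into its diagonal and off-diagonal parts. Then $\|x_{\rm o}\|_\sigma\le|x|_*\le C\delta$. Taking $X=x_{\rm d}$, which commutes with $H$, gives
$$\gamma\mathcal E(x_{\rm d})=\gamma\langle x_{\rm o},\mathcal Kx_{\rm d}\rangle+\langle x_{\rm o},\mathcal Vx_{\rm d}\rangle+\langle\mathbb 1+x_{\rm d},\mathcal Vx_{\rm d}\rangle .$$
Let $\mathcal K'=\mathcal K+\bar{\mathcal S}/2$, so that $\|\mathcal K'\|_*\le C\zeta$. We bound the three terms in turn.

- By Lemma 3, $\mathcal K$ may be replaced by $\mathcal K'$ in the first term. That term is at most $C\gamma\delta\zeta|x_{\rm d}|_*$.
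- By Lemma 6, the second term is at most $C\gamma\delta^2|x_{\rm d}|_*$.
- A commutator with a diagonal matrix has zero diagonal. Hence $[\bar{\mathcal S},\mathcal Y]$ has vanishing matrix elements between diagonal matrices. In the third term we may thus replace $\mathcal V$ by $\gamma^2[\mathcal K',\mathcal Y]$ plus the remainder in Lemma 6. That term is at most $C\gamma\delta(\zeta+\delta)|x_{\rm d}|_*$.

Therefore $|x_{\rm d}|_*\le C\delta(\zeta+\delta)$. By Lemma 4 and $\delta\ell\le1$,
$$\|x\|_\sigma\le C\delta+C\ell\delta(\zeta+\delta)\le C\delta(1+\ell\zeta).$$
With (B14), this proves part (b).

### B.7 Lower bounds

**Mixing time.** The map $\mathcal D^\dagger$ has range 12 and annihilates $\mathbb 1$. It increases spectral norms by a factor of at most $2\|M\|\le C$. If $e_k$ is the center of shell $k$, then
$$\Pi_k\mathcal D^\dagger[H]=\Pi_k\mathcal D^\dagger\Big[(H-e_k)\sum_{|j-k|\le12}\Pi_j\Big].$$
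So $\mathcal D^\dagger[H]$ is banded with blocks of norm at most $C\Delta$, and $\|\mathcal D^\dagger[H]\|\le C\Delta$. Also $\|[G,H]\|\le C\Delta$. Under either generator, the mean energy thus changes at a rate of at most $C\gamma/\beta$.

The lowest and highest eigenstates start with energies that differ by $W$. At time $t_{\rm mix}(1/4)$ they are within $1/2$ of each other in trace norm, so their energies differ by at most $W/4$. This proves part (c).

**Accuracy.** We have $\mathcal L[\sigma]=i\gamma[G,\sigma]$ and $G=i[H,Y]$. Hence
$$\big|\mathrm{Tr}\big[Y\mathcal L[\sigma]\big]\big|=\gamma\Psi,\qquad \Psi=\sum_{i,j}|Y_{ij}|^2\,|\nu_{ij}|\,|\sigma_i-\sigma_j|.$$
The trace also equals $\mathrm{Tr}[\mathcal L^\dagger[Y](\sigma-\rho_\infty)]$. On the event $\Omega$ of Proposition 1, $\|\mathcal L^\dagger[Y]\|\le C(1+\gamma\beta)/\sqrt m$. Thus on $\Omega$,
$$\|\rho_\infty-\sigma\|_1\ge\frac{c\gamma\sqrt m\,\Psi}{1+\gamma\beta}.$$

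Take $i$ in shell $k$ and $j$ in shell $k+2$. In $M_{ij}=\frac1m\sum_{a,l}\overline{L^a_{li}}L^a_{lj}$, the terms with $l$ in shell $k+1$ are uncorrelated with each other and with all remaining terms. This gives $\mathbb E|M_{ij}|^2\ge c/(md_k)$. For these pairs we also have $y(\nu_{ij})\ge c\beta$ and $|\nu_{ij}||\sigma_i-\sigma_j|\ge c\Delta\pi_k/d_k$. Summing over pairs and over $k$ gives $\mathbb E\Psi\ge c\beta/m$.

The quantity $\Psi$ is a sum of squares of Gaussian polynomials of degree two. Hypercontractivity therefore gives $(\mathbb E\Psi^2)^{1/2}\le9\,\mathbb E\Psi$. By Cauchy–Schwarz,
$$\mathbb E[\Psi1_\Omega]\ge\big(1-9e^{-cd/2}\big)\mathbb E\Psi\ge\tfrac12\mathbb E\Psi.$$
This proves (B1) and completes the proof of Theorem 1. ∎

### B.8 Arbitrary entries outside the band

We now prove Theorem 2. In this subsection $L^a$, $\tilde A^a$, $M$, $\mathcal S_t$, $\mathcal K$ and $\mathcal E$ are built from $\hat A^a$.

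For real $s$, the operator $e^{s\beta H}L^ae^{-s\beta H}$ is obtained from $\hat A^a$ by a shifted Gaussian filter of height at most $\sqrt\beta\,e^{2s^2+|s|}$. Its norm is therefore at most $R_1e^{2s^2+|s|}$. Taking $s$ to be a large positive or negative constant shows that $\|(L^a)^{[r]}\|\le Ce^{-(\kappa+2)|r|}$. The same bound holds for $\tilde A^a(t)$, uniformly in $t$.

By (B4) and Lemma 1, it follows that
$$\langle X,\mathcal S_tX\rangle\le C|X|_*^2,\qquad \|\mathcal K\|_*\le C,\qquad \|M\|_{\kappa+1}\le C.$$
Take $M_{\rm d}=0$ in (A2). The map $y(\mathrm{ad}_H)$ commutes with $B\mapsto B^{[r]}$, so (B12) holds with $\zeta=1$.

It remains to bound $\mathcal E$ from below. The matrices $\hat h_\Delta(\mathrm{ad}_H)\hat A^a=\hat h_\Delta(\mathrm{ad}_H)A^a$ do not depend on the entries outside the band. They satisfy Assumption 1 with $2R_0$ in place of $R_0$. With probability at least $1-e^{-cd}$, they therefore satisfy (B10).

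These matrices are time averages of the $\hat A^a$ against $h_\Delta$. By convexity of the squared norm,
$$c_1|X|_*^2\le\int(h_u*h_\Delta)(t)\,\langle X,\mathcal S_tX\rangle\,dt .$$
The kernel $h_u*h_\Delta$ is at most $u/2\pi$ and has mass at most $C/(u\tau)$ outside $[-\tau,\tau]$. So (B11) holds again, and $\mathcal E(X)\ge c|X|_*^2$.

Lemma 6, the mixing argument and (B13)–(B15) use only this inequality, the bound $\|\mathcal K\|_*\le C$, and (B12). Applying them with $\zeta=1$ proves Theorem 2. ∎
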